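\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vq}{\bm{q}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vg}{\bm{\gamma}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\vz}{\bm{\zeta}}
\newcommand{\vn}{\bm{\nu}}

\title{V-line, star, and conical tomography of tensor fields\\ of arbitrary order}
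\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study V-line transforms with fixed branch directions on symmetric tensor fields of any order $m$, and we classify the families of longitudinal, mixed, and transverse transforms and their moments that determine a planar field. Outside a finite set of opening angles, a family does so if and only if it has at least $m+1$ members, counting no more than two of each type. An exact rank criterion covers the remaining angles. We also determine when the vertices in a strictly convex domain suffice for fields that reach its boundary. In $\Rb^n$, we characterize the injective star transforms and invert a conical transform, for all $m$ and $n$. In the plane, we find the optimal Sobolev stability exponent of every injective V-line family and star transform.
\end{abstract}

\section{Introduction}\label{sec:intro}

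Tensor tomography asks for a symmetric tensor field, given the integrals of some of its components along a family of curves. For straight lines and geodesics the subject is well developed \cite{PSU,Sh}. The longitudinal transform has a large kernel, and one removes it by adding transverse and mixed components or integral moments. For example, a field of order $m$ is determined by its first $m+1$ longitudinal moments \cite[Theorem 2.17.2]{Sh}.

Imaging with singly scattered particles leads instead to trajectories with a vertex inside the support of the field \cite{A}. For scalar functions, inversion formulas are known for the V-line transform \cite{AL1,FMS,KK}, the star transform \cite{AL2,ZSM}, and conical transforms \cite{AL1,GA,Pa}. Injectivity of scalar star transforms in $\Rb^n$ is treated in \cite{AAL}. Planar vector fields were studied in \cite{ALM}, and with weights and variable branch directions in \cite{AMZ2}.

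The work closest to ours is that of Ambartsoumian, Mishra, and Zamindar \cite{AMZ} on symmetric 2-tensor fields in $\Rb^2$. They recover a compactly supported $C^2$ field from its longitudinal, transverse, and mixed V-line transforms, and from six triples involving a first moment. They also prove that a star transform of such fields is invertible exactly when it is not symmetric. Higher orders and conical transforms in higher dimensions are left there as open problems. V-line transforms of $m$-tensor fields have since been inverted in rotation invariant geometries \cite{B,BG,MPZ}, by reduction to straight-line or circular harmonic methods. For V-lines with fixed branch directions we know of no result beyond $m=2$.

We treat all orders. Our main result, Theorem \ref{th:main}, decides for every family of V-line transforms and moments whether it determines the field. Except at finitely many angles, the answer is a counting rule: \emph{the number of types measured at least twice must be at least the number of types not measured at all}. We bound the number of exceptional angles and show that such angles do occur. For stars and cones we allow every dimension. Two further results are new already for $m=2$: a necessary and sufficient condition for uniqueness when the field does not vanish near the boundary and the vertices stay inside the domain, and stability estimates with the optimal loss of derivatives.

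Section \ref{sec:def} contains the definitions and a criterion for injectivity. Section \ref{sec:full} deals with the $m+1$ V-line transforms without moments, and Section \ref{sec:moments} with arbitrary families. Star transforms are the subject of Section \ref{sec:star}, stability of Section \ref{sec:stab}, and conical transforms of Section \ref{sec:cone}. Section \ref{sec:remarks} records some extensions and the questions that we leave open.

\section{Definitions, notations, and preliminary results}\label{sec:def}

Let $n\ge2$ and $m\ge0$. We write $S^m$ for the space of symmetric $m$-tensors on $\Rb^n$, juxtaposition for the symmetrized product, and $\langle\cdot,\cdot\rangle$ for the bilinear pairing of tensors. Fields may be complex valued. Since our transforms are real, this affects neither injectivity nor stability. We put $D_{\vg}=\vg\cdot\nabla$ and, in the plane, $(x_1,x_2)^\perp=(-x_2,x_1)$.

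For a unit vector $\vg$ and an integer $k\ge0$, the $k$-th moment divergent beam transform is
\[
\Xc^k_{\vg}h(\vx)=\int_0^\infty h(\vx+t\vg)\,t^k\,dt,\qquad \Xc_{\vg}=\Xc_{\vg}^0 .
\]
It is a convolution with a measure, so it acts on compactly supported distributions. Integration by parts gives
\begin{equation}\label{eq:inv}
(-D_{\vg})^{k+1}\Xc^k_{\vg}h=\Xc^k_{\vg}(-D_{\vg})^{k+1}h=k!\,h .
\end{equation}

In the plane, fix a unit vector $\vu$, an opening angle $\theta\in(0,\pi)$, and a real weight $\alpha\ne0$. Let $\vv=\cos\theta\,\vu+\sin\theta\,\vu^\perp$.

\begin{defn}
For $0\le j\le m$, the \textbf{$k$-th moment V-line transform of type $j$} is
\[
\Vc^k_j\vf=\Xc^k_{\vu}\big\langle\vf,\vu^{m-j}(\vu^\perp)^j\big\rangle+\alpha\,\Xc^k_{\vv}\big\langle\vf,\vv^{m-j}(\vv^\perp)^j\big\rangle,\qquad \Vc_j=\Vc_j^0 .
\]
\end{defn}
Type $0$ is longitudinal, type $m$ is transverse, and the others are mixed. For $m=2$ and $\alpha=1$, the types $0,1,2$ are the transforms $\mathcal L^k,\mathcal M^k,\mathcal T^k$ of \cite{AMZ}.

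\begin{defn}
A \textbf{beam system} on $\Cb^d$-valued fields in $\Rb^n$ is a finite list $\Bc=(\Bc_i)$ of operators $\Bc_i\vf=\sum_{\vg}\Xc^{k_i}_{\vg}(\bm a_{i\vg}\cdot\vf)$, where $\vg$ runs over a finite set of unit vectors and the $\bm a_{i\vg}\in\Cb^d$ are constant. Its \textbf{symbol} is the matrix $\sigma(\vxi)$ with rows
\[
\sigma_i(\vxi)=k_i!\sum_{\vg}(-\vxi\cdot\vg)^{-k_i-1}\,\bm a_{i\vg}^T .
\]
\end{defn}
Let $\kappa(\vxi)=\prod_{\vg}(\vxi\cdot\vg)^{1+\max k_i}$. Then $P=\kappa\sigma$ is a polynomial matrix, and \eqref{eq:inv} shows that for compactly supported $\vf$
\begin{equation}\label{eq:dual}
\kappa(\nabla)\Bc\vf=\Bc\,\kappa(\nabla)\vf=P(\nabla)\vf .
\end{equation}
The next lemma is a matrix version of the criterion in \cite{AAL}, where $P(\nabla)$ is called the dual differential operator.

\begin{lem}\label{lem:symbol}
Let $\Bc$ be a beam system and $\Omega\subseteq\Rb^n$ a non-empty open set.
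\begin{itemize}
\item[(a)] If $\sigma(\vxi)$ has rank $d$ for some real $\vxi$, then every distribution $\vf$ with compact support in $\Omega$ is determined by $\Bc\vf|_\Omega$.
\item[(b)] Otherwise, an infinite-dimensional space of fields $\vf\in C_c^\infty(\Omega)$ satisfies $\Bc\vf=0$ in all of $\Rb^n$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Choose $d$ rows $P_0$ of $P$ with $p=\det P_0\not\equiv0$, and let $\Bc^0$ be the corresponding subsystem. By \eqref{eq:dual}, $p(\nabla)\vf=(\operatorname{adj}P_0)(\nabla)\kappa(\nabla)\Bc^0\vf$. This distribution is supported in $\operatorname{supp}\vf$, and there it is obtained from the data by differentiation. If $E$ is a fundamental solution of $p(\nabla)$, then
\begin{equation}\label{eq:general}
\vf=E*\big[(\operatorname{adj}P_0)(\nabla)\,\kappa(\nabla)\,\Bc^0\vf\big].
\end{equation}

(b) The rank of $P$ over the field of rational functions is less than $d$, so $P\vq=0$ for a non-zero polynomial vector $\vq$. By \eqref{eq:dual}, $\Bc$ annihilates $(\kappa\vq)(\nabla)\varphi$ for every $\varphi\in C_c^\infty(\Omega)$. The Fourier transform shows that $\varphi\mapsto(\kappa\vq)(\nabla)\varphi$ is one-to-one.
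\end{proof}

We call a beam system \textbf{injective} in case (a). Thus injectivity always comes with the inversion formula \eqref{eq:general}, which uses only vertices near the support.

Finally, we introduce two sets of components of a planar field. Put $f_j=\langle\vf,\vu^{m-j}(\vu^\perp)^j\rangle$. Since $\vv^\perp=-\sin\theta\,\vu+\cos\theta\,\vu^\perp$, we have $\langle\vf,\vv^{m-j}(\vv^\perp)^j\rangle=\sum_lW_{jl}(\theta)f_l$, where
\begin{equation}\label{eq:W}
(\cos\theta+z\sin\theta)^{m-j}(-\sin\theta+z\cos\theta)^j=\sum_{l=0}^mW_{jl}(\theta)\,z^l .
\end{equation}
The matrices $W(\theta)$ represent the rotations of the frame, so they form a one-parameter group. Differentiating \eqref{eq:W} at $\theta=0$ gives
\begin{equation}\label{eq:J}
W(\theta)=e^{\theta J},\qquad J_{j,j+1}=m-j,\quad J_{j,j-1}=-j,\quad J_{jl}=0\text{ otherwise}.
\end{equation}
The second set consists of the usual circular components (cf.\ \cite{PSU}). For $\ell\in\Lambda_m=\{-m,-m+2,\dots,m\}$, let
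\[
f^{(\ell)}=\big\langle\vf,(\vu+i\vu^\perp)^{\frac{m+\ell}2}(\vu-i\vu^\perp)^{\frac{m-\ell}2}\big\rangle=\sum_j\beta_{\ell j}f_j,
\]
where $(1+iz)^{\frac{m+\ell}2}(1-iz)^{\frac{m-\ell}2}=\sum_j\beta_{\ell j}z^j$. The matrix $(\beta_{\ell j})$ is invertible. Because $\vv+i\vv^\perp=e^{-i\theta}(\vu+i\vu^\perp)$, it diagonalizes $W(\theta)$, with eigenvalues $e^{-i\ell\theta}$, $\ell\in\Lambda_m$.

\section{Recovery of a tensor field $\vf$ from $\Vc_0\vf,\dots,\Vc_m\vf$}\label{sec:full}

In circular components the problem splits into $m+1$ scalar problems. Namely,
\begin{equation}\label{eq:split}
g^{(\ell)}:=\sum_j\beta_{\ell j}\Vc_j\vf=\Xc_{\vu}f^{(\ell)}+\omega_\ell\,\Xc_{\vv}f^{(\ell)},\qquad\omega_\ell=\alpha e^{-i\ell\theta},
\end{equation}
and therefore, by \eqref{eq:inv},
\begin{equation}\label{eq:first}
(D_{\vv}+\omega_\ell D_{\vu})f^{(\ell)}=-H_\ell,\qquad H_\ell:=D_{\vu}D_{\vv}\,g^{(\ell)} .
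\end{equation}

\begin{theorem}\label{th:full}
For all $m$, $\theta$, and $\alpha$, a field $\vf\in C_c^2(\Rb^2;S^m)$ is recovered from $\Vc_0\vf,\dots,\Vc_m\vf$ by
\[
f^{(\ell)}(\vx)=
\begin{cases}
\displaystyle\int_0^\infty H_\ell\big(\vx+t(\vv+\omega_\ell\vu)\big)\,dt, &\omega_\ell\in\Rb,\\[3mm]
\displaystyle\frac{\operatorname{sgn}\operatorname{Im}\omega_\ell}{2\pi i}\iint_{\Rb^2}\frac{H_\ell(\vx+t_1\vu+t_2\vv)}{t_1-\omega_\ell t_2}\,dt_1dt_2, &\omega_\ell\notin\Rb.
\end{cases}
\]
\end{theorem}
\begin{proof}
If $\omega_\ell$ is real, integrate \eqref{eq:first} along $\vv+\omega_\ell\vu$. Otherwise $z=t_1-\omega_\ell t_2$ is a complex coordinate on the plane, with area element $|\operatorname{Im}\omega_\ell|\,dt_1dt_2$, and $D_{\vv}+\omega_\ell D_{\vu}=2i\operatorname{Im}\omega_\ell\,\partial_{\bar z}$. The Cauchy--Pompeiu formula gives the result.
\end{proof}

For $m=2$, this replaces the boundary value problem in \cite[Theorem 6]{AMZ} by a Cauchy integral. We now drop the assumption that the field vanishes near the boundary, while admitting only vertices inside the domain.

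\begin{theorem}\label{th:interior}
Let $\Omega\subset\Rb^2$ be a bounded, strictly convex domain with $C^1$ boundary, and extend fields $\vf\in L^2(\Omega;S^m)$ by zero. The map $\vf\mapsto(\Vc_0\vf,\dots,\Vc_m\vf)|_\Omega$ is one-to-one if and only if none of the numbers $\alpha e^{-i\ell\theta}$, $\ell\in\Lambda_m$, is real and negative. If one of them is, the kernel contains an infinite-dimensional space of fields smooth on $\overline\Omega$.
\end{theorem}
\begin{proof}
By \eqref{eq:split}, it suffices to study the equation $g:=\Xc_{\vu}h+\omega\Xc_{\vv}h=0$ in $\Omega$, for $h\in L^2(\Omega)$ and $\omega\ne0$. Let $\vn$ denote the outward normal of $\partial\Omega$.

\emph{Case 1: $\omega\notin\Rb$.} Take the point of $\partial\Omega$ where $\vn$ is a positive multiple of $\vu+\vv$. Near it, $\vn\cdot\vu>0$ and $\vn\cdot\vv>0$. Let $U$ be a small disc centered at this point. For $\vx\in U\setminus\overline\Omega$, the supporting line at the point of $\overline\Omega$ nearest to $\vx$ separates $\Omega$ from both rays issuing from $\vx$. Hence $g=0$ almost everywhere in $\Omega\cup U$, and $(D_{\vv}+\omega D_{\vu})h=0$ there by \eqref{eq:first}. So $h$ is a holomorphic function of $t_1-\omega t_2$ in the connected set $\Omega\cup U$. It vanishes on $U\setminus\overline\Omega$, and therefore $h=0$.

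\emph{Case 2: $\omega>0$.} Let $I_{\vg}h$ denote the integrals of $h$ over the full lines parallel to $\vg$. On each such line, $2\operatorname{Re}\int(\Xc_{\vg}h)\,\bar h=|I_{\vg}h|^2$. Thus
\[
0=2\operatorname{Re}\int_\Omega g\,\bar h\,d\vx=\|I_{\vu}h\|^2_{L^2(\Rb)}+\omega\|I_{\vv}h\|^2_{L^2(\Rb)},
\]
and $I_{\vu}h=I_{\vv}h=0$. A ray starting outside $\overline\Omega$ either misses $\Omega$ or contains a whole chord. Hence $g=0$ almost everywhere in $\Rb^2$. By \eqref{eq:first}, the compactly supported function $h$ is constant along $\vv+\omega\vu$, so $h=0$.

\emph{Case 3: $\omega<0$.} The linear function $\phi(t_1\vu+t_2\vv)=t_1-\omega t_2$ increases along both $\vu$ and $\vv$. It attains its minimum $\phi_0$ over $\overline\Omega$ at a single point, where $\vn\cdot\vu<0$ and $\vn\cdot\vv<0$. For small $\delta>0$ these inequalities hold on $\partial\Omega\cap\{\phi\le\phi_0+\delta\}$. A ray from a point of $\Omega$ in the direction $\vu$ or $\vv$ can therefore leave $\Omega$ only where $\phi>\phi_0+\delta$. Take any real $F\in C_c^\infty(\phi_0,\phi_0+\delta)$, and let $h=F'(\phi)$ in $\Omega$. Then, in $\Omega$,
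\[
\Xc_{\vu}h=-F(\phi),\qquad\Xc_{\vv}h=\omega^{-1}F(\phi),
\]
so $g=0$. If $\omega=\omega_\ell$, then also $\omega=\omega_{-\ell}$. Setting $f^{(\ell)}=f^{(-\ell)}=h$ and the other components equal to zero gives a real field in the kernel.
\end{proof}

\begin{cor}
For $m=2$ and $\alpha=1$, the values of $\mathcal L\vf$, $\mathcal M\vf$, $\mathcal T\vf$ in a disc determine every $L^2$ field on that disc if and only if the branches are not orthogonal.
\end{cor}

\section{Reconstruction of a tensor field using integral moments}\label{sec:moments}

Let $K_0,\dots,K_m$ be finite sets of non-negative integers, and consider the family
\[
\Fc=\{\Vc_j^k:\ 0\le j\le m,\ k\in K_j\}.
\]
Divide the types into those measured repeatedly, once, and not at all:
\[
A=\{j:|K_j|\ge2\},\qquad B=\{j:|K_j|=1\},\qquad C=\{j:K_j=\emptyset\}.
\]
For $j\in B$ write $K_j=\{k_j\}$. We denote by $W_{I,I'}$ the submatrix of $W(\theta)$ with rows in $I$ and columns in $I'$. For $I=\{i_1<\dots<i_a\}$ and $I'=\{i'_1<\dots<i'_a\}$, let $\rho(I,I')=\sum_p|i_p-i'_p|$.

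The key fact is that no minor of $W$ vanishes identically. The sign argument in its proof is a classical device of total positivity \cite{Ka}.

\begin{lem}\label{lem:minor}
Let $|I|=|I'|=a$ and $\mu=a(m+1-a)$. Then $e^{i\mu\theta}\det W_{I,I'}(\theta)$ is a non-zero polynomial in $e^{2i\theta}$ of degree at most $\mu$, with algebraic coefficients, and it has a root of multiplicity exactly $\rho(I,I')$ at $1$. In particular, $\det W_{I,I'}$ has at most $\mu-\rho(I,I')$ zeros in $(0,\pi)$, and each of them has an algebraic cosine.
\end{lem}
\begin{proof}
The minors of size $a$ are the entries of $\bigwedge^aW(\theta)=e^{\theta G}$, where $G$ is the derivation induced by $J$. By \eqref{eq:J}, $G_{I,I'}\ne0$ exactly when $I'$ is obtained from $I$ by moving one element $j$ to a free position $j\pm1$. Such a step preserves the order of the elements, so $G_{I,I'}=J_{j,j\pm1}$. This number is positive for a step up and negative for a step down.

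The entry $(G^q)_{I,I'}$ is a sum over sequences of $q$ steps leading from $I$ to $I'$. There are none if $q<\rho(I,I')$. If $q=\rho(I,I')$, every element must move monotonically. All sequences then contain the same number of steps down, and all terms have the same sign. At least one sequence exists: first move the elements that have to go up, beginning with the largest, and then those that have to go down, beginning with the smallest. Hence $\det W_{I,I'}$ vanishes at $\theta=0$ to order exactly $\rho(I,I')$.

The matrix $e^{\theta G}$ is diagonal in a fixed basis, with eigenvalues $e^{-iq\theta}$, where $q$ is a sum of $a$ distinct elements of $\Lambda_m$. Such sums satisfy $|q|\le\mu$ and $q\equiv\mu\pmod2$. This gives the polynomial, and its coefficients are algebraic by \eqref{eq:W}. Finally, $\theta\mapsto e^{2i\theta}$ is one-to-one on $(0,\pi)$ and omits the value $1$.
\end{proof}

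\begin{theorem}\label{th:main}
Let $\Fc$ be any family of V-line transforms of symmetric $m$-tensor fields in $\Rb^2$.
\begin{itemize}
\item[(a)] For every $\theta$, the family $\Fc$ is injective if and only if the matrix
\[
Q(\tau)=\begin{pmatrix}W_{A,C}&W_{A,B}\\ W_{B,C}&W_{B,B}+\alpha^{-1}\operatorname{diag}(\tau^{k_j+1})_{j\in B}\end{pmatrix}
\]
has full column rank for some real $\tau$. This holds whenever $W_{A,C}$ has rank $|C|$.
\item[(b)] If $|A|<|C|$, then $\Fc$ is not injective for any $\theta$.
\item[(c)] If $|A|\ge|C|=a$, choose any $A'\subseteq A$ with $|A'|=a$. Then $\Fc$ is injective for all $\theta$ outside a set of at most
\[
a(m+1-a)-\rho(A',C)
\]
angles. This set does not depend on $\alpha$ or on the orders of the moments.
\end{itemize}
\end{theorem}
\begin{proof}
\textbf{\textit{Part (a).}} Use the components $f_0,\dots,f_m$, and put $\tau=(\vxi\cdot\vv)/(\vxi\cdot\vu)$. The rank of the symbol is maximal for generic $\vxi$, so we may assume $\tau\ne0,\pm1$. The symbol of $\Vc_j^k$ sends $\vy\in\Cb^{m+1}$ to
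\[
k!\,(-\vxi\cdot\vu)^{-k-1}\big[y_j+\alpha\tau^{-k-1}(W\vy)_j\big].
\]
Distinct values of $k$ give distinct values of $\tau^{-k-1}$. For $j\in A$, these expressions therefore vanish for all $k\in K_j$ if and only if $y_j=(W\vy)_j=0$. For $j\in B$, the single condition is $(W\vy)_j+\alpha^{-1}\tau^{k_j+1}y_j=0$. Thus the kernel of the symbol consists of the vectors that vanish on $A$ and whose remaining entries lie in $\ker Q(\tau)$. Lemma \ref{lem:symbol} gives the criterion.

Suppose that $\det W_{A',C}\ne0$ for some $A'\subseteq A$ with $|A'|=|C|$. The rows of $Q(\tau)$ indexed by $A'\cup B$ form a square matrix. Its determinant is a polynomial in $\tau$ with leading term
\[
\alpha^{-|B|}\det W_{A',C}\;\tau^{\sum_{j\in B}(k_j+1)},
\]
because the top degree is reached only by using every diagonal entry of the last block. Hence $Q(\tau)$ has full column rank for large $\tau$.

\textbf{\textit{Part (b).}} In this case $Q(\tau)$ has fewer rows than columns.

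\textbf{\textit{Part (c).}} Apply Lemma \ref{lem:minor} to $\det W_{A',C}$ and use part (a). If $a=0$, this determinant is $1$.
\end{proof}

Since $|A|+|B|+|C|=m+1$, the inequality $|A|\ge|C|$ is the same as $2|A|+|B|\ge m+1$. There are only finitely many minors, so we obtain the following.

\begin{cor}[Counting rule]\label{cor:count}
For each $m$ there is a finite set of angles, all with algebraic cosines, outside of which a family $\Fc$ is injective if and only if
\[
\sum_{j=0}^m\min\{2,|K_j|\}\ge m+1 .
\]
\end{cor}

The bound in Theorem \ref{th:main}(c) is zero when $A'=\{0,\dots,a-1\}$ and $C=\{m-a+1,\dots,m\}$, or the other way around. These families are injective at every angle. At a right angle we can also give a complete answer.

\begin{cor}\label{cor:right}
For $\theta=\pi/2$, a family is injective if and only if $|K_j|+|K_{m-j}|\ge2$ for all $j$. For $m=2$, the counting rule holds at every other angle.
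\end{cor}
\begin{proof}
By \eqref{eq:W}, $W_{jl}(\pi/2)=(-1)^j$ if $l=m-j$, and it is zero otherwise. The symbol equations of types $j$ and $m-j$ thus involve only $y_j$ and $y_{m-j}$. If $j\ne m-j$, any two of them are independent for generic $\tau$. If $j=m-j$, one equation is necessary and sufficient. For $m=2$, the condition $|A|\ge|C|$ forces $|C|\le1$, and every off-diagonal entry of $W$ is a non-zero multiple of $\sin\theta\cos\theta$ or $\sin^2\theta$.
\end{proof}

Corollary \ref{cor:right} contains the uniqueness statements of \cite[Theorems 6--10]{AMZ} and settles all other families for $m=2$. For higher orders, the exceptional angles need not be rational multiples of $\pi$.

\begin{rem}\label{rem:example}
Let $m=2a-1$ with $a\ge2$, $B=\emptyset$, and $A=\{0,\dots,a-2,a\}$. Then $\Fc$ fails to be injective exactly when $\cos\theta=\pm1/a$.

Indeed, let $A_0=\{0,\dots,a-1\}$ and $C_0=\{a,\dots,m\}$. By Lemma \ref{lem:minor}, $\det W_{A_0,C_0}$ is a non-zero multiple of $(\sin\theta)^{a^2}$. The only set one step away from $A_0$ is $A$, and the only set one step away from $C_0$ is $C$. Hence
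\[
\frac{d^2}{d\theta^2}\det W_{A_0,C_0}=(Ge^{\theta G}G)_{A_0,C_0}=G_{A_0,A}\,G_{C,C_0}\det W_{A,C}.
\]
So $\det W_{A,C}$ is a non-zero multiple of $(\sin\theta)^{a^2-2}(a^2\cos^2\theta-1)$. Here $\rho(A,C)=a^2-2$, and the bound in Theorem \ref{th:main}(c) is attained.
\end{rem}

In fact, among the minimal families made of pairs of moments, only two escape exceptional angles. The proof is a computation of a Maslov index in the sense of \cite{Ar}.

\begin{theorem}\label{th:pairs}
Let $B=\emptyset$ and $|A|=|C|=a$, so that $m=2a-1$. Then $\Fc$ is injective for every $\theta\in(0,\pi)$ if and only if $A=\{0,\dots,a-1\}$ or $A=\{a,\dots,m\}$.
\end{theorem}
\begin{proof}
Sufficiency was noted above. Assume that $\det W_{A,C}\ne0$ on $(0,\pi)$. Taking $\theta=\pi/2$ gives $C=\{m-j:j\in A\}$.

Since $|\vf|^2=\sum_j\binom mjf_j^2$ in every orthonormal frame, a positive diagonal rescaling of the coordinates makes $W(\theta)$ orthogonal. It does not change which entries or minors vanish. As $m$ is odd, $W(\pi/2)^2=-\mathrm{Id}$. Regard $\Rb^{2a}$ as $\Cb^a$, with $W(\pi/2)$ acting as multiplication by $i$. The coordinate vectors indexed by $A$ form a unitary basis, and multiplication by $i$ sends the $j$-th of them to $\pm$ the $(m-j)$-th. In this basis $W(\theta)$ is a unitary matrix $U=X+iY$ with $X,Y$ real. Up to signs and a reordering, $Y$ is the block $W_{A,C}$, so it is invertible on $(0,\pi)$.

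The eigenvalues of $U$ are those $e^{i\ell\theta}$, $\ell\in\Lambda_m$, that equal $i$ at $\theta=\pi/2$. They correspond to $\ell=1,-3,5,\dots$, and hence $\det U=e^{\pm ia\theta}$. By unitarity, $S=XY^{-1}$ is symmetric. If $s_1,\dots,s_a$ are its eigenvalues, then $\det U=\det Y\prod_p(s_p+i)$. It follows that
\[
\Phi(\theta):=\sum_p\arg(s_p+i)=\pm a\theta+\text{const},\qquad\text{where }0<\arg(s_p+i)<\pi .
\]
Since $0<\Phi<a\pi$ on $(0,\pi)$, the limit $\Phi(0+)$ is $0$ or $a\pi$. Therefore $S$ is definite for small $\theta>0$. As $S^{-1}=YX^{-1}=\theta Y'(0)+O(\theta^2)$, the matrix $Y'(0)$ is semidefinite.

By \eqref{eq:J}, for $j,l\in A$ we have $Y'(0)_{lj}\ne0$ exactly when $|(m-l)-j|=1$. Only one diagonal entry is non-zero, namely the one with $j\in\{a-1,a\}$. A semidefinite matrix with this property has no other non-zero entries. Thus $\{a-1,a\}$ is the only pair of consecutive integers with one member in $A$ and the other in $C$, which proves the claim.
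\end{proof}

\section{Full recovery of a tensor field from its star transform}\label{sec:star}

We now work in $\Rb^n$. For an orthogonal matrix $R$, let $R^*\vf$ be the tensor whose entries are the components of $\vf$ in the frame formed by the columns of $R$. The map $R^*$ is an orthogonal transformation of $S^m$, and $(-R)^*=(-1)^mR^*$.

\begin{defn}
Let $\vg_1,\dots,\vg_N$ be distinct unit vectors and $c_1,\dots,c_N$ non-zero real numbers. Choose frames $R_i\in O(n)$ with $R_i\ve_1=\vg_i$, such that $R_{i'}=-R_i$ whenever $\vg_{i'}=-\vg_i$. The \textbf{star transform} of $\vf$ is
\[
\Sc\vf=\sum_{i=1}^Nc_i\,\Xc_{\vg_i}(R_i^*\vf).
\]
It is \textbf{$m$-symmetric} if for each $i$ there is an $i'$ with $\vg_{i'}=-\vg_i$ and $c_{i'}=(-1)^mc_i$.
\end{defn}

In the plane we take $R_i=(\vg_i,\vg_i^\perp)$, and the condition on opposite frames holds automatically. For $m=0,1,2$ we then get the transforms of \cite{AL2}, \cite{ALM}, and \cite{AMZ}, up to the normalization of the components. As in those papers, the proof below examines the poles of the symbol.

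\begin{theorem}\label{th:star}
For all $n\ge2$ and $m\ge0$, the star transform is injective if and only if it is not $m$-symmetric.
\end{theorem}
\begin{proof}
Select one branch on each line that carries a branch. For a selected index $i$, put $b_i=c_i-(-1)^mc_{i'}$ if there is an opposite branch $i'$, and $b_i=c_i$ otherwise. The symbol of $\Sc$ is
\begin{equation}\label{eq:starsymbol}
\sigma(\vxi)=-\sum_{i\text{ selected}}\frac{b_i}{\vxi\cdot\vg_i}\,R_i^* .
\end{equation}
The star is $m$-symmetric exactly when all $b_i$ vanish, and then $\sigma=0$. Suppose that $b_i\ne0$. Choose $\vxi_0$ orthogonal to $\vg_i$ and to no other selected branch. As $\vxi\to\vxi_0$, the matrix $(\vxi\cdot\vg_i)\sigma(\vxi)$ tends to the invertible matrix $-b_iR_i^*$. So $\sigma(\vxi)$ is invertible for some $\vxi$, and Lemma \ref{lem:symbol} applies.
\end{proof}

\begin{rem}
For completely arbitrary frames, the same proof gives injectivity as soon as some branch has no opposite branch with $|c_{i'}|=|c_i|$. Indeed, $c_iR_i^*-c_{i'}R_{i'}^*$ is invertible when $|c_i|\ne|c_{i'}|$.
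\end{rem}

Longitudinal V-line moments determine a planar vector field \cite{ALM}, but not a 2-tensor field \cite{AMZ}. Both facts are cases of the next statement. Recovery from separately measured longitudinal beams was studied in \cite{JKKP}.

\begin{theorem}\label{th:long}
The longitudinal star moments $\sum_ic_i\Xc^k_{\vg_i}\langle\vf,\vg_i^m\rangle$, $0\le k\le N-1$, form an injective system if and only if $\vg_1^m,\dots,\vg_N^m$ span $S^m$. In the plane, this means that the branches lie on at least $m+1$ distinct lines.
\end{theorem}
\begin{proof}
For generic $\vxi$, the numbers $t_i=-1/(\vxi\cdot\vg_i)$ are distinct and non-zero. The kernel of the symbol is defined by $\sum_it_i^{k+1}c_i\langle\vy,\vg_i^m\rangle=0$ for $0\le k<N$. This Vandermonde system is equivalent to $\langle\vy,\vg_i^m\rangle=0$ for all $i$. In the plane, a non-zero binary form of degree $m$ can vanish on any $m$ lines, but not on $m+1$.
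\end{proof}

\section{Optimal stability estimates}\label{sec:stab}

Zeros of the symbol are known to cause instability in the inversion of the scalar star transform \cite{AL2,ZSM}. We compute their exact cost for any injective beam system $\Bc$ in the plane. This includes every injective planar system of Sections \ref{sec:full}--\ref{sec:star}.

Let $\Theta(\vxi)=\operatorname{diag}(|\vxi|^{2k_i+2})$ and, for real $\vxi$,
\[
L=(\sigma^*\Theta\sigma)^{-1}\sigma^*\Theta ,
\]
where $\sigma^*$ is the conjugate transpose. Then $L$ is a rational matrix, $L\sigma=\mathrm{Id}$, and the column $L_i$ is homogeneous of degree $k_i+1$. On the unit circle, $\sigma L$ is an orthogonal projection and $\|L\|^{-1}$ is the smallest singular value of $\sigma$.

\begin{defn}
The \textbf{degeneracy} $r$ of $\Bc$ is the largest order of a pole of $L$ on the unit circle, with $r=0$ if there is none. Equivalently, $r$ is the highest order to which the smallest singular value of $\sigma$ vanishes on the circle.
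\end{defn}

\begin{theorem}\label{th:stab}
Let $\Bc$ be an injective beam system in $\Rb^2$. Let $Z$ be a compact set with non-empty interior, let $\chi\in C_c^\infty(\Rb^2)$ equal $1$ near $Z$, and let $s\in\Rb$. Then, for all distributions $\vf$ supported in $Z$,
\begin{equation}\label{eq:stab}
\|\vf\|_{H^s}\lesssim\sum_i\|\chi\,\Bc_i\vf\|_{H^{s+k_i+1+r}} ,
\end{equation}
with a constant independent of $\vf$. If $r$ is replaced by any smaller real number, the estimate fails even for smooth $\vf$.
\end{theorem}

We use two results of H\"ormander \cite[Sections 10.1--10.3]{H}. For a non-zero polynomial $q$, put $\widetilde q=(\sum_\beta|\partial^\beta q|^2)^{1/2}$. Let $w$ be a product of real powers of such functions and of $\langle\vxi\rangle=(1+|\vxi|^2)^{1/2}$, and write $\|h\|_w=\|w\widehat h\|_{L^2}$.
\begin{itemize}
\item[(H1)] If $\psi\in C_c^\infty$, then $\|\psi h\|_w\lesssim\|h\|_w$.
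\item[(H2)] If $h$ is supported in a fixed compact set, then $\|h\|_{w\widetilde q}\lesssim\|q(-i\nabla)h\|_w$.
\end{itemize}

\begin{proof}
\textbf{\textit{The estimate.}} Let $p$ be the least common denominator of the entries of $L$, and let $M=pL$. The polynomial $p$ is homogeneous, and its real linear factors have multiplicity at most $r$. So at each point of the unit circle some derivative of $p$ of order at most $r$ is non-zero. By homogeneity and compactness,
\[
\widetilde p(\vxi)\gtrsim\langle\vxi\rangle^{\deg p-r}.
\]
On polynomials of bounded degree, the norm of a product is bounded below by a constant times the product of the norms, again by compactness. Applying this to the translates of $p$ and $\kappa$ gives $\widetilde{p\kappa}\gtrsim\widetilde p\,\widetilde\kappa\ge\widetilde p\,|\kappa|$. The column $M_i$ has degree $\deg p+k_i+1$. Therefore
\begin{equation}\label{eq:weight}
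|\kappa M_i|\,\big/\,\widetilde{p\kappa}\lesssim\langle\vxi\rangle^{k_i+1+r}.
\end{equation}

Choose $\psi\in C_c^\infty$ equal to $1$ near $Z$, with $\chi=1$ near $\operatorname{supp}\psi$. Since $MP=p\kappa\,\mathrm{Id}$, identity \eqref{eq:dual} and the locality of differential operators give
\[
(p\kappa)(\nabla)\vf=\psi\sum_i(\kappa M_i)(\nabla)(\chi\Bc_i\vf).
\]
Take $w=\langle\vxi\rangle^s/\,\widetilde{p\kappa}$. By (H2) and (H1),
\[
\|\vf\|_{H^s}\lesssim\|(p\kappa)(\nabla)\vf\|_w\lesssim\sum_i\|(\kappa M_i)(\nabla)(\chi\Bc_i\vf)\|_w ,
\]
and \eqref{eq:weight} yields \eqref{eq:stab}.

\textbf{\textit{Optimality.}} We first find a unit vector $\vxi_0$ and a homogeneous polynomial vector $\vq$ such that
\begin{equation}\label{eq:q}
\vq(\vxi_0)\ne0,\qquad\sigma\vq=O\big(|\vxi\cdot\vxi_0^\perp|^r\big)\quad\text{on the circle near }\vxi_0 .
\end{equation}
If $r=0$, take a constant $\vq$ and any $\vxi_0$ with $\kappa(\vxi_0)\ne0$. If $r\ge1$, let a column $L_i$ have a pole of order $r$ at $\vxi_0$. The vector $(\vxi\cdot\vxi_0^\perp)^rL_i$ is regular and non-zero at $\vxi_0$, and $\sigma L_i$ is bounded on the circle. Clearing the remaining denominators, which do not vanish at $\vxi_0$, gives $\vq$.

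Fix a non-zero $\varphi\in C_c^\infty$ supported in $Z$, and let $\varphi_t=e^{it\vxi_0\cdot\vx}\varphi$. Suppose that $b$ is a homogeneous polynomial vanishing at $\vxi_0$ to order exactly $\lambda$. Then
\[
b(\nabla)\varphi_t=t^{\deg b-\lambda}\,e^{it\vxi_0\cdot\vx}\big(cD_{\vxi_0^\perp}^\lambda\varphi+O(t^{-1})\big),\qquad c\ne0,
\]
where the error is taken in $C_c^\infty$. Hence $\|b(\nabla)\varphi_t\|_{H^s}\asymp t^{s+\deg b-\lambda}$ as $t\to\infty$.

Put $\vf_t=(\kappa\vq)(\nabla)\varphi_t$. Let $\delta=\deg(\kappa\vq)$, and let $\lambda$ be the order of vanishing of $\kappa$ at $\vxi_0$. By \eqref{eq:dual}, $\Bc_i\vf_t=(\kappa\sigma_i\vq)(\nabla)\varphi_t$. The polynomial $\kappa\sigma_i\vq$ is homogeneous of degree $\delta-k_i-1$, and by \eqref{eq:q} it vanishes at $\vxi_0$ to order at least $\lambda+r$. Thus, for any real $r'$,
\[
\|\vf_t\|_{H^s}\asymp t^{s+\delta-\lambda},\qquad\|\chi\Bc_i\vf_t\|_{H^{s+k_i+1+r'}}\lesssim t^{s+\delta-\lambda+r'-r}.
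\]
Letting $t\to\infty$ rules out every $r'<r$.
\end{proof}

\begin{cor}\label{cor:loss}
Consider a planar star that is not $m$-symmetric. Let $I$ be the set of selected indices with $b_i\ne0$ in \eqref{eq:starsymbol}, and let $\theta_i$ be the polar angle of $\vg_i$. The optimal loss of derivatives is $1+r$, where $r$ is the largest multiplicity of a real linear factor of the polynomials
\[
p_\ell(\vxi)=\sum_{i\in I}b_ie^{-i\ell\theta_i}\prod_{j\in I\setminus\{i\}}\vxi\cdot\vg_j,\qquad\ell\in\Lambda_m .
\]
For $(\Vc_0,\dots,\Vc_m)$, the optimal loss is two derivatives if $\sin\ell\theta=0$ for some $\ell\in\Lambda_m$, which always happens for even $m$. Otherwise it is one derivative.
\end{cor}
\begin{proof}
Constant changes of basis alter the smallest singular value by bounded factors. In circular components, \eqref{eq:starsymbol} is diagonal with entries $-p_\ell/\prod_{j\in I}\vxi\cdot\vg_j$. No factor of the denominator divides $p_\ell$. For a V-line, $p_\ell$ is a non-zero multiple of $\vxi\cdot(\vv+\omega_\ell\vu)$, and this has a real zero on the circle exactly when $\omega_\ell\in\Rb$.
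\end{proof}

\section{Full recovery of a tensor field from its conical transform}\label{sec:cone}

Let $\Gamma\subset\Rb^n$ be a closed convex cone with non-empty interior that contains no line. Let $\Sigma$ be the set of unit vectors in $\partial\Gamma$, with its $(n-2)$-dimensional measure $d\vg$. We write $\Gamma^+$ for the open cone of those $\vz$ with $\vz\cdot\vg>0$ on $\Sigma$. A direction $\vg_0\in\Sigma$ is \emph{exposed} if some $\vz_0$ satisfies $\vz_0\cdot\vg_0=0$ and $\vz_0\cdot\vg>0$ on $\Sigma\setminus\{\vg_0\}$. Exposed directions always exist, because a compact cross-section of $\Gamma$ has exposed points.

\begin{defn}
Let $R_{\vg}\in O(n)$, $\vg\in\Sigma$, be a measurable field of frames with $R_{\vg}\ve_1=\vg$. The \textbf{conical transform} of $\vf$ is
\[
\Cc\vf(\vx)=\int_{\partial\Gamma}R^*_{\vy/|\vy|}\,\vf(\vx+\vy)\,dS(\vy)=\int_\Sigma\Xc^{n-2}_{\vg}(R_{\vg}^*\vf)(\vx)\,d\vg .
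\]
\end{defn}
Its entries integrate the longitudinal, mixed, and transverse components of $\vf$ over the cone with vertex $\vx$. For $n=2$ and $R_{\vg}=(\vg,\vg^\perp)$, they are $\Vc_0\vf,\dots,\Vc_m\vf$ with $\alpha=1$. For a circular cone every direction is exposed, and one obtains continuous frames by rotating a fixed frame in the plane spanned by the axis and $\vg$. As in the scalar case \cite{GA,Pa}, we use the fact that $\Cc$ is a convolution.

\begin{theorem}\label{th:cone}
Let $n\ge2$ and $m\ge0$, and assume that $R_{\vg}$ is continuous at one exposed direction. Then $\Cc\vf$ determines every compactly supported $\vf\in L^1(\Rb^n;S^m)$. More precisely, let
\[
F(\vz)=(n-2)!\int_\Sigma\frac{R_{\vg}^*}{(\vz\cdot\vg)^{n-1}}\,d\vg,\qquad\operatorname{Re}\vz\in\Gamma^+ .
\]
For any $\bm\eta\in\Gamma^+$ and almost every $\vxi\in\Rb^n$, the matrix $F(\bm\eta-i\vxi)$ is invertible and
\begin{equation}\label{eq:cone}
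\widehat{e^{\bm\eta\cdot\vx}\vf}\,(\vxi)=F(\bm\eta-i\vxi)^{-1}\,\widehat{e^{\bm\eta\cdot\vx}\,\Cc\vf}\,(\vxi).
\end{equation}
\end{theorem}
\begin{proof}
For $\operatorname{Re}\vz\in\Gamma^+$, Fubini's theorem gives
\[
\int e^{\vz\cdot\vx}\,\Cc\vf\,d\vx=F(\vz)\int e^{\vz\cdot\vx}\vf\,d\vx,
\]
and all integrals converge absolutely. The function $\det F$ is holomorphic in this connected tube. If it is not identically zero, then its restriction to $\bm\eta-i\Rb^n$ is a non-zero real analytic function, and \eqref{eq:cone} follows.

Let $\vg_0$ be the given exposed direction, and let $\vz_\varepsilon=\vz_0+\varepsilon\bm\eta\in\Gamma^+$ for $\varepsilon>0$. Consider the positive measures $d\mu_\varepsilon=(\vz_\varepsilon\cdot\vg)^{1-n}d\vg$. Since $\Sigma$ is a Lipschitz manifold, the set $\{\vg\in\Sigma:|\vg-\vg_0|<\varepsilon\}$ has measure $\gtrsim\varepsilon^{n-2}$. On this set $\vz_\varepsilon\cdot\vg\lesssim\varepsilon$, so $\mu_\varepsilon(\Sigma)\gtrsim\varepsilon^{-1}$. Outside any fixed neighborhood of $\vg_0$, the mass of $\mu_\varepsilon$ stays bounded. The normalized measures therefore concentrate at $\vg_0$, and
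\[
\frac{F(\vz_\varepsilon)}{(n-2)!\,\mu_\varepsilon(\Sigma)}\longrightarrow R_{\vg_0}^*\qquad\text{as }\varepsilon\to0 .
\]
The limit is invertible, so $\det F(\vz_\varepsilon)\ne0$ for small $\varepsilon$.
\end{proof}

\section{Additional remarks}\label{sec:remarks}
\begin{enumerate}
\item Theorem \ref{th:main} also classifies V-line families in $\Rb^n$. Complete the frames $(\vu,\vu^\perp)$ and $(\vv,\vv^\perp)$ by the same orthonormal vectors, normal to the plane of the V-line. The components of $\vf$ with a fixed set of $q$ normal indices transform as a planar tensor of order $m-q$. The symbol is block diagonal, so a family is injective exactly when each block satisfies the criterion of Theorem \ref{th:main}(a).

\item The following questions are not settled here.
\begin{itemize}
\item Theorem \ref{th:main}(a) computes the exceptional angles of any given family. We do not have a closed description of the families with no exceptional angle, beyond Corollary \ref{cor:right} for $m=2$, Theorem \ref{th:pairs}, and the cases where the bound in Theorem \ref{th:main}(c) is zero.
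\item The optimal stability exponent is found only in the plane. For $n\ge3$, the proof of Theorem \ref{th:stab} with $p=\det P_0$ and $\widetilde p\gtrsim1$ gives an estimate with some finite loss for every injective beam system, but we do not claim that this loss is optimal.
\item Theorem \ref{th:interior} is proved only for two branches, and Theorem \ref{th:cone} uses vertices in all of $\Rb^n$.
\end{itemize}
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{A} G. Ambartsoumian, \emph{Generalized Radon Transforms and Imaging by Scattered Particles: Broken Rays, Cones, and Stars in Tomography}, World Scientific, 2023.
\bibitem{AAL} G. Ambartsoumian, A. Auel, and M. J. Latifi Jebelli, Symmetric star transforms and the algebraic geometry of their dual differential operators, arXiv:2507.22138.
\bibitem{AL1} G. Ambartsoumian and M. J. Latifi Jebelli, The V-line transform with some generalizations and cone differentiation, \emph{Inverse Problems} 35 (2019).
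\bibitem{AL2} G. Ambartsoumian and M. J. Latifi Jebelli, Inversion and symmetries of the star transform, arXiv:2005.01918.
\bibitem{ALM} G. Ambartsoumian, M. J. Latifi Jebelli, and R. K. Mishra, Generalized V-line transforms in 2D vector tomography, arXiv:2006.03538.
\bibitem{AMZ} G. Ambartsoumian, R. K. Mishra, and I. Zamindar, V-line 2-tensor tomography in the plane, arXiv:2306.13245.
\bibitem{AMZ2} G. Ambartsoumian, R. K. Mishra, and I. Zamindar, Reconstruction of scalar functions and vector fields from weighted V-line transforms with swinging branches, arXiv:2509.00922.
\bibitem{Ar} V. I. Arnold, On a characteristic class entering into conditions of quantization, \emph{Funct. Anal. Appl.} 1 (1967).
\bibitem{B} R. Bhardwaj, Tensor tomography for a set of generalized V-line transforms in $\Rb^2$, arXiv:2502.05128.
\bibitem{BG} R. Bhardwaj and M. Gupta, V-line tensor tomography in a disk: theoretical and numerical reconstruction, arXiv:2606.31632.
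\bibitem{FMS} L. Florescu, V. A. Markel, and J. C. Schotland, Inversion formulas for the broken-ray Radon transform, \emph{Inverse Problems} 27 (2011).
\bibitem{GA} R. Gouia-Zarrad and G. Ambartsoumian, Exact inversion of the conical Radon transform with a fixed opening angle, \emph{Inverse Problems} 30 (2014).
\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.
\bibitem{JKKP} S. R. Jathar, M. Kar, V. P. Krishnan, and R. R. Pattar, Weighted divergent beam ray transform: reconstruction, unique continuation and stability, preprint, 2025.
\bibitem{Ka} S. Karlin, \emph{Total Positivity}, Vol.\ I, Stanford University Press, 1968.
\bibitem{KK} A. Katsevich and R. Krylov, Broken ray transform: inversion and a range condition, \emph{Inverse Problems} 29 (2013).
\bibitem{MPZ} R. K. Mishra, A. Purohit, and I. Zamindar, Tensor tomography using V-line transforms with vertices restricted to a circle, arXiv:2411.04145.
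\bibitem{Pa} V. Palamodov, Reconstruction from cone integral transforms, \emph{Inverse Problems} 33 (2017).
\bibitem{PSU} G. P. Paternain, M. Salo, and G. Uhlmann, \emph{Geometric Inverse Problems}, Cambridge University Press, 2023.
\bibitem{Sh} V. A. Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, 1994.
\bibitem{ZSM} F. Zhao, J. C. Schotland, and V. A. Markel, Inversion of the star transform, arXiv:1401.7655.
\end{thebibliography}

\end{document}
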